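\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\renewcommand{\AA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Spec}{\operatorname{Spec}}
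\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\setminus}{\smallsetminus}

\title[Resolution Except for a Stratified Locus]{Resolution Except for a Stratified Locus\\ and Monodromy at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a dense open subset of a variety $X$ of characteristic zero. We allow $U$ to have arbitrary singularities and fix any stratification of $U$ by smooth pieces. We construct a blow-up of $X$ which leaves $U$ unchanged and completes all the strata at once: each stratum stays smooth and acquires a simple normal crossings boundary, and no other points appear.

Over $\CC$, on the resulting model, direct images from $U$ of constructible sheaves commute with restriction to the strata. Their stalks at infinity are therefore determined by monodromy alone. In particular, every complex variety has a compactification in which the punctured neighborhoods of the points at infinity have the homotopy type of tori, as in the smooth case. We also prove a semistable reduction theorem which leaves a singular generic fiber unchanged.

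The construction resolves too much and then contracts. It rests on an arithmetic Bertini theorem for convex polyhedra. We show that embedded algorithms, whether they use smooth or weighted centers, cannot produce such models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By Hironaka's theorem \cite{Hir64}, a smooth variety $U$ of characteristic zero is the complement of a simple normal crossings (SNC) divisor in a smooth complete variety, which can be chosen to dominate any given compactification. Most applications use two features of this model. The variety $U$ is not modified, and near a point at infinity $U$ is a product of discs and punctured discs. The behavior of a local system at infinity is thus described by finitely many commuting monodromy operators.

When $U$ is singular, resolution gives the second feature at the expense of the first. One is led to ask what can be achieved if the singularities of $U$ must be kept. For normal crossings (NC) singularities this is Koll\'ar's Problem~9 in \cite{Kol08}. The pinch point shows that new singularities cannot always be avoided, because the branches of $U$ can be permuted along a loop at infinity.

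There are complete answers for several special classes of singularities. The SNC locus can be preserved by the work of Szab\'o \cite{Sza94}, Koll\'ar \cite{Kol08} and Bierstone--Milman \cite{BM12}, and the toroidal locus by W{\l}odarczyk \cite{Wlo20}. W{\l}odarczyk \cite{Wlo26} preserves the NC locus by means of the weighted blow-ups of \cite{ATW24}. There the Galois action on the branches is absorbed by the stabilizers of a Deligne--Mumford stack. All these results depend on normal forms for the singularities being preserved.

In this article we make no assumption on the singularities of $U$, and we work with schemes. A singular variety is assembled from smooth strata, and we prove that both features of Hironaka's theorem can be had for all the strata simultaneously. Every stratum is completed by an SNC divisor, and the completed strata fill the whole model. Near a point at infinity, $U$ is homotopy equivalent to the one stratum whose boundary contains that point. The principle behind \cite{Wlo26}, that what happens at infinity is governed by monodromy, thus holds in a topological form for every singularity.

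\subsection{Related Work}
NC-preserving resolution by stacks was also obtained in \cite{BB26,AT26,BBB26}. In \cite{Wlo26} and \cite{AT26} it is derived from a general principle, which applies to an open class of singularities whenever every center of the algorithm lies either inside or outside the locus of that class. Proposition~\ref{prop:embedded} shows that our theorem cannot be obtained in this way. Macaulayfication \cite{Kaw00,Ces21} treats a very large class of singularities, but gives no control of the strata.

Several ingredients of our proofs are classical. Blowing up a subscheme inside a high multiple of the boundary is a dilatation in the sense of \cite[\S 3.2]{BLR90}. That a thin neighborhood of a subvariety has the cohomology of the subvariety is the theme of \cite{Fuj95}. Sabbah \cite{Sab83} and Orgogozo \cite{Org06} improve nearby cycles by modifications, though of the base of a morphism. The usefulness of ample exceptional divisors is stressed in \cite{KW21}. Our semistable reduction theorem combines \cite{KKMS73} with the degeneration of a variety to a cone over its linear section, as in \cite{Pin74}. We know of no earlier source for the simultaneous statement about all strata, for its combination with the statement about sheaves, or for the semistable reduction theorem.

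\subsection{Induction on the strata and the Contraction Theorem}
Let $Z\subset U$ be the complement of the top stratum. Suppose that, by induction, the closure of $Z$ already has the required form. We must resolve the complement of that closure without changing the closure and without changing $U$.

A direct attempt does not terminate. A resolution of the complement extends to a blow-up of $X$, but the extension has new singularities over the boundary of $Z$. These again meet the closure of $Z$, and the problem returns. We therefore begin with a full log resolution, which destroys $Z$, and recover $Z$ by a contraction.

\begin{theorem}[Contraction Theorem]\label{thm:contraction}
Let $X$ be a noetherian scheme, $B\subset X$ an effective Cartier divisor, and $U=X\setminus B$. Let $\pi\colon Y\to X$ be the blow-up of an ideal $\cI$ whose zero set contains $B$, and put $Z=V(\cI)\cap U$. Assume that $Y$ is regular and that $\pi^{-1}(V(\cI))$ is an SNC divisor.

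Then there is a blow-up $X'\to X$ with center disjoint from $U$ such that the closure $Z'$ of $Z$ in $X'$ has the following properties.
\begin{enumerate}
\item $Z'$ maps isomorphically onto the closure of $Z$ in $X$.
\item $X'\setminus Z'$ is regular, and the complement of $U\setminus Z$ in it is an SNC divisor.
\item Suppose that $X$ is a complex variety, and let $j\colon U\to X'$ be the inclusion. Let $\Omega\subset X'$ be open in the classical topology, and let $\cG$ be the extension by zero to $\Omega\cap U$ of a local system on $\Omega\cap(U\setminus Z)$. Then $Rj_*\cG$ vanishes on $\Omega\cap Z'$.
\end{enumerate}
\end{theorem}

Property (1) protects the strata treated earlier, property (2) takes care of the top stratum, and property (3) reduces the topology at infinity of $U$ to that of $Z$.

\subsection{Ampleness, convexity, and primes}
Near a point of $Y$, write $\cI\cO_Y=(z^a)$ and let $t=0$ be the equation of $B$. The simplest candidate for $X'$ is the blow-up of $\cI+(t^N)$. Away from $Z'$ it has charts of the form $t^N=uz^a$. These are singular, and their singularities accumulate on $Z'$. In toric terms, the hyperplane on which $z^a$ and $t^N$ have the same order cuts the orthant in a cone which is not unimodular.

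Relative ampleness is an open condition, so $a$ may be replaced by finitely many nearby exponents. This bends the hyperplane into a strictly convex polyhedral hypersurface, whose rays we are free to move a little. Its cones have at most $m-1$ generators in a lattice of rank $m$. Linear dependence of $m-1$ vectors modulo a prime is a condition of codimension two, so it can be avoided at all primes simultaneously. The hypersurface then becomes unimodular, and the toric singularities disappear from a punctured neighborhood of $Z'$.

\section{Main Theorems}

Let $X$ be a reduced noetherian scheme and $U\subset X$ a dense open subset. A \emph{stratification} of $U$ is a filtration by closed subsets
\[
U=U_0\supset U_1\supset\cdots\supset U_{r+1}=\emptyset
\]
such that the strata $S_i=U_i\setminus U_{i+1}$ are regular. No other condition is imposed. If $X'\to X$ is a blow-up with center disjoint from $U$, we write $X'_i$ for the closure of $U_i$ in $X'$ and call
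\[
\widehat S_i=X'_i\setminus X'_{i+1}
\]
the \emph{completed strata}. They partition $X'$, and $S_i$ is open and dense in $\widehat S_i$.

\begin{theorem}[Stratified resolution]\label{thm:strat}
Let $X$ be a reduced noetherian quasi-excellent scheme over $\QQ$, and let $U\subset X$ be a dense open subset with a stratification. There is a blow-up $X'\to X$ with center disjoint from $U$ such that:
\begin{enumerate}
\item every completed stratum $\widehat S_i$ is regular;
\item $\widehat S_i\setminus S_i$ is an SNC divisor on $\widehat S_i$;
\item $X'\setminus U$ is the support of an effective Cartier divisor.
\end{enumerate}
\end{theorem}

\begin{theorem}[Monodromy at infinity]\label{thm:top}
If $X$ is a complex variety, the blow-up in Theorem~\ref{thm:strat} can be chosen so that the inclusion $j\colon U\to X'$ has the following properties in the classical topology.
\begin{enumerate}
\item Let $\Omega\subset X'$ be open. Let $\cF$ be a bounded below complex on $\Omega\cap U$ whose cohomology sheaves are locally constant on each $\Omega\cap S_i$. Then for every $i$ the base change map
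\[
(Rj_*\cF)|_{\Omega\cap X'_i}\longrightarrow Rj_*(\cF|_{\Omega\cap U_i})
\]
is an isomorphism.
\item Let $x\in\widehat S_i$ lie on exactly $k$ components of $\widehat S_i\setminus S_i$, and let $\cN$ be a small conical neighborhood of $x$ in $X'$. Then $\cN\cap S_i\hookrightarrow\cN\cap U$ is a homotopy equivalence, so $\cN\cap U$ has the homotopy type of a $k$-dimensional torus. For a sheaf $\cF$ on $U$ which is locally constant on the strata, and for $s\in\cN\cap S_i$,
\[
(R^qj_*\cF)_x\simeq H^q(\ZZ^k,\cF_s),
\]
where $\ZZ^k=\pi_1(\cN\cap S_i,s)$ acts by monodromy.
\item If a closed set $A\subset U$ is a union of connected components of strata, then its closure in $X'$ is the union of the corresponding components of the completed strata.
\end{enumerate}
\end{theorem}

The model depends on the stratification only, and serves for all $\cF$ at once. By (3), if the connected strata of $U$ satisfy the frontier condition, then so do the completed ones, with the same incidence relations.

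Put $\Sing^0U=U$ and $\Sing^{i+1}U=\Sing(\Sing^iU)$.

\begin{corollary}[Stratified compactification]\label{cor:compact}
Every variety $U$ of characteristic zero has a compactification $\overline U$ such that $\Sing^i\overline U$ is the closure of $\Sing^iU$ for all $i$, and such that the points at infinity form an SNC divisor on each $\Sing^i\overline U\setminus\Sing^{i+1}\overline U$. One can take $\overline U$ projective if $U$ is quasi-projective. Over $\CC$ one can also require that every point of $\overline U$ have a basis of neighborhoods meeting $U$ in homotopy tori.
\end{corollary}

\begin{corollary}[Stratified models]\label{cor:models}
Let $R\supset\QQ$ be a discrete valuation ring with fraction field $K$. Every stratified projective variety over $K$ is the generic fiber of a flat projective $R$-scheme whose completed strata are regular and have special fibers with SNC support.
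\end{corollary}

For the top stratum, the special fiber can be made reduced as well.

\begin{theorem}[Semistable reduction with singular generic fiber]\label{thm:semistable}
Let $X\to C$ be a projective surjective morphism from an irreducible variety to a smooth curve, over an algebraically closed field of characteristic zero, and let $0\in C$. After replacing $C$ by a finite cover of a neighborhood of $0$ with a single point over $0$, and $X$ by its pullback, there is a flat projective morphism $X'\to C$ such that:
\begin{enumerate}
\item $X'$ is isomorphic to $X$ over $C\setminus\{0\}$;
\item if $Z'\subset X'$ is the closure of the singular locus of $X|_{C\setminus\{0\}}$, then $X'\setminus Z'$ is smooth and its fiber over $0$ is a reduced SNC divisor.
\end{enumerate}
\end{theorem}

\begin{remark}
The constructions involve choices, and we do not claim that they are functorial. The model of Theorem~\ref{thm:semistable} need not dominate $X$. We do not know whether all the strata can be made semistable simultaneously. In Theorem~\ref{thm:strat}, the characteristic is used only through Theorem~\ref{thm:temkin}.
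\end{remark}

\subsection{Conventions}
Schemes are noetherian. A variety is a reduced separated scheme of finite type over a field. Locally closed subsets carry the reduced structure. A divisor on a regular scheme is \emph{SNC} if, at every point, the local equations of its irreducible components through that point are part of a regular system of parameters. The empty divisor is SNC. Sheaves in the classical topology are sheaves of abelian groups, and the stalks of local systems need not be finitely generated.

We write $e_1,\dots,e_m$ for the standard basis of $\ZZ^m$, and identify vectors with linear functions by the standard pairing. A cone is \emph{unimodular} if it is generated by part of a basis of the lattice.

\section{Resolution and monomial blow-ups}

\subsection{Admissible blow-ups and log resolution}
A blow-up is \emph{$U$-admissible} if its center is disjoint from $U$. We use three standard facts \cite[Tags 0809, 080A, 080B]{Stacks}.
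\begin{itemize}
\item Effective Cartier divisors pull back to effective Cartier divisors under blow-ups.
\item The blow-up of $\cI\cI'$ is the blow-up of $\cI$ followed by that of the pullback of $\cI'$.
\item A composition of $U$-admissible blow-ups is a $U$-admissible blow-up.
\end{itemize}

\begin{theorem}[{Hironaka; Temkin \cite[Theorem 1.1.11]{Tem18}}]\label{thm:temkin}
Let $X$ be a quasi-excellent noetherian scheme over $\QQ$ and $T\subset X$ a closed subscheme. There is a sequence of blow-ups $Y\to X$ with centers over $T\cup\Sing X$ such that $Y$ is regular and $T\times_XY$ is a Cartier divisor with SNC support.
\end{theorem}

Suppose that $T\supset\Sing X$. Then $Y$ is the blow-up of an ideal which is trivial outside $T$. Multiplying it by the ideal of $T$, we obtain
\begin{equation}\label{eq:logres}
Y=\Bl_\cI X,\qquad V(\cI)=T\ \text{ as sets}.
\end{equation}

\subsection{Monomial charts}
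The next lemma is a standard fact of toroidal geometry. We give a proof which needs no ground field.

\begin{lemma}\label{lem:chart}
Let $A$ be a regular ring, and let $z_1,\dots,z_m\in A$ be such that, at every point, those $z_i$ which vanish there are part of a regular system of parameters. Let $\eta_1,\dots,\eta_m$ be a basis of $\ZZ^m$ which generates a monoid containing $\NN^m$. Then the ring
\[
A[z^{\eta_1},\dots,z^{\eta_m}]\subset A[(z_1\cdots z_m)^{-1}]
\]
is regular, and the zero set of $z_1\cdots z_m$ in its spectrum is an SNC divisor.
\end{lemma}

\begin{proof}
Write $e_i=\sum_s\mu_{is}\eta_s$. The rows $\mu_i\in\NN^m$ form a basis of $\ZZ^m$. Let $F\subset\Spec A[w_1,\dots,w_m]$ be defined by the $m$ equations $z_i=w^{\mu_i}$.

Fix $q\in F$. Renumber so that $z_1,\dots,z_k$ and $w_1,\dots,w_l$ are the functions vanishing at $q$. Then $w^{\mu_i}$ involves one of $w_1,\dots,w_l$ if and only if $i\le k$. The equations of $F$ together with $w_1,\dots,w_l$ therefore generate the ideal
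\[
(z_1,\dots,z_k,\ w_1,\dots,w_l,\ z_{k+1}-w^{\mu_{k+1}},\dots,z_m-w^{\mu_m}).
\]
The rows $\mu_{k+1},\dots,\mu_m$ are part of a basis of $\ZZ^{m-l}$. So the last $m-k$ equations assign unit values to $m-k$ coordinates of the torus in $V(z_1,\dots,z_k)\times\GG_m^{m-l}$. Near $q$ the ideal thus defines a regular subscheme of codimension $l+m$, and its $l+m$ original generators are part of a regular system of parameters. Hence $F$ is regular and $w_1\cdots w_m=0$ is an SNC divisor on $F$.

Every $w_s$ divides some $z_i$. Therefore this divisor is the zero set of $z_1\cdots z_m$, and its complement is $\Spec A[(z_1\cdots z_m)^{-1}]$. The coordinate ring of $F$ embeds in that of the complement, and $w_s$ is sent to $z^{\eta_s}$.
\end{proof}

\subsection{Descent of ample monomials}
Let $\pi\colon Y=\Bl_\cI X\to X$, and let $D_1,\dots,D_m$ be effective Cartier divisors on $Y$. Put $D(c)=\sum c_iD_i$ for $c\in\ZZ^m$. Assume that $\cI\cO_Y=\cO_Y(-D(a))$, where all $a_i>0$.

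\begin{lemma}\label{lem:descent}
There is an open convex cone $\cA\subset\RR^m_{>0}$ containing $a$ with the following property. Let $v\in\cA$ be rational, let $\eta\in\ZZ^m$, and put $c=Nv+\eta$, where $N$ is sufficiently large and divisible. Then there is an ideal $\cI_c\subset\cO_X$ such that
\[
V(\cI_c)=V(\cI)\ \text{ as sets},\qquad \Bl_{\cI_c}X=Y,\qquad \cI_c\cO_Y=\cO_Y(-D(c)).
\]
\end{lemma}

\begin{proof}
The divisor $-D(a)$ is $\pi$-ample. For large $k$, the vectors $ka\pm e_i$ have positive coordinates and the divisors $-D(ka\pm e_i)$ are $\pi$-ample. Let $\cA$ be the interior of the cone generated by these vectors. For rational $v\in\cA$, a positive multiple of $-D(v)$ is $\pi$-ample.

By \cite[III, 2.3.1]{EGA} there is $k_0$ such that $\cI^{k_0}\to\pi_*\cO_Y(-D(k_0a))$ is surjective. For $N$ large and divisible, the sheaf $\cO_Y(-D(c-a))$ is generated relative to $\pi$, and $c-a\ge k_0a$ in every coordinate. Its direct image then lies in the image of $\cO_X\to\pi_*\cO_Y$. Let $\cI'\subset\cO_X$ be the preimage of that direct image. The ideal $\cI'$ is trivial outside $V(\cI)$, and $\cI'\cO_Y=\cO_Y(-D(c-a))$ is invertible. Put $\cI_c=\cI\cI'$.
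\end{proof}

\section{Polyhedra with one singular vertex}

\subsection{An arithmetic Bertini lemma}

\begin{lemma}\label{lem:sieve}
Let $\Lambda$ be a lattice and $K\subset\Lambda_\RR$ a nonempty open cone. Let $q_\nu\colon\Lambda\to\Lambda_\nu$, $\nu=1,\dots,n$, be surjections onto lattices of rank at least two. Let $p_0\ge\max(n,2)$, and let $e\in\Lambda$ satisfy $q_\nu(e)\notin p\Lambda_\nu$ for all $\nu$ and all primes $p\le p_0$. Then there is $u\in K\cap\Lambda$ such that all $q_\nu(u)$ are primitive and $u\equiv e\pmod p$ for all primes $p\le p_0$.
\end{lemma}

\begin{proof}
The vectors $q_\nu(e)$ are nonzero. Only finitely many primes divide one of them, and all these primes exceed $n$. For such a prime $p$, the space $\Lambda/p\Lambda$ is not a union of $n$ proper subspaces. By the Chinese remainder theorem there is a residue class of vectors $d$ for which no $q_\nu(d)$ is divisible by any of these primes.

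Since $\Lambda_\nu$ has rank at least two, the $d$ for which $q_\nu(d)$ is proportional to $q_\nu(e)$ form a proper subspace. Removing these subspaces from $K$ leaves a nonempty open cone, and such a cone meets every residue class. Choose $d$ in this cone and in the residue class above.

We look for $u$ of the form $e+kd$. A prime dividing $q_\nu(e+kd)$ divides the nonzero vector $q_\nu(e)\wedge q_\nu(d)$, so only finitely many primes have to be considered. Let $p>p_0$ be one of them. The vectors $q_\nu(e)$ and $q_\nu(d)$ are not both zero modulo $p$, so each $\nu$ excludes at most one residue of $k$ modulo $p$. As $n<p$, some residue is allowed. Choose $k$ with allowed residues at these primes, divisible by all primes $p\le p_0$, and so large that $e+kd\in K$.
\end{proof}

\subsection{Bending a hyperplane}
Put $O=\RR^m_{\ge0}$, and let $O_S$ be the face spanned by the $e_i$ with $i\in S$. Let $\Sigma$ be a simplicial fan with support $O$. A function which is linear on the cones of $\Sigma$ is \emph{strictly concave} if it is concave and its domains of linearity are the maximal cones. Its \emph{slopes} are the linear functions which it defines on these cones.

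Strict concavity amounts to finitely many strict inequalities, one for each interior wall. It is therefore preserved by small motions of the generators of the rays and of the values on them. We also use the following familiar fact. Star subdivide $\Sigma$ at a point $w$ not on a ray, raise the value at $w$ slightly, and keep the values on the old rays. Then a strictly concave function on $\Sigma$ becomes strictly concave on the new fan, and its slopes change as little as we wish.

\begin{proposition}\label{prop:polyhedron}
Let $\{1,\dots,m\}=H\sqcup V$ with $H$ and $V$ nonempty. Let $\ell\in\QQ^m$ satisfy $\ell_i>0$ for $i\in H$ and $\ell_i<0$ for $i\in V$, and let $\Theta\subset\RR^m$ be an open neighborhood of $\ell$. There is a rational polyhedron $Q$ with recession cone $O$ such that:
\begin{enumerate}
\item $0$ is a vertex of $Q$, and it is not the only one;
\item all the other vertices lie in $\Theta$;
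\item at each vertex other than $0$, the primitive edge vectors form a basis of $\ZZ^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. A family of fans.}
Call $S\subset\{1,\dots,m\}$ \emph{mixed} if it meets both $H$ and $V$. A \emph{marking} $u$ assigns to each mixed $S$ a point $u_S$ in the relative interior of $O_S$. Star subdivide $O$ at the points $u_S$, in order of decreasing $|S|$. A set containing a mixed set is mixed, so the result is a partial barycentric subdivision $\Sigma(u)$. Its cones are generated by
\begin{equation}\label{eq:cones}
e_i\ (i\in S_0)\quad\text{and}\quad u_{S_1},\dots,u_{S_k},
\end{equation}
where $k\ge0$, $S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_k$, the sets $S_1,\dots,S_k$ are mixed, and $S_0$ is contained in $H$ or in $V$. The combinatorial type of $\Sigma(u)$ does not depend on $u$.

Let $\varphi_u$ be the function which is linear on these cones and satisfies
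\[
\varphi_u(e_i)=\ell_i,\qquad\varphi_u(u_S)=0.
\]
It does not change sign on any cone. Its zero set is the union of the cones \eqref{eq:cones} with $S_0=\emptyset$, none of which is maximal. Call $u$ \emph{good} if $\varphi_u$ is strictly concave and all its slopes lie in $\Theta$. This is an open condition, and it depends only on the rays through the $u_S$.

\emph{Step 2. Good markings exist.}
Choose a marking $u^0$ with $\ell(u^0_S)=0$ for all $S$. Since $\Sigma(u^0)$ arises from star subdivisions, it carries a strictly concave function $\chi$ with $\chi(e_i)=0$ for all $i$. For small $\delta>0$ choose markings $u^\delta$, tending to $u^0$ as $\delta\to0$, with $\ell(u_S^\delta)=-\delta\chi(u_S^0)$. Let $\chi^\delta$ be the function on $\Sigma(u^\delta)$ with values $0$ at $e_i$ and $\chi(u^0_S)$ at $u_S^\delta$. For small $\delta$ it is strictly concave, and its slopes remain bounded. Comparing values on the rays gives
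\[
\varphi_{u^\delta}=\ell+\delta\chi^\delta .
\]
Hence $u^\delta$ is good for small $\delta$. It follows that there are nonempty open cones $K_S\subset\RR^S_{>0}$ such that every marking with $u_S\in K_S$ is good.

\emph{Step 3. The zero set can be made unimodular.}
Let $p_0$ be the number of chains of subsets of $\{1,\dots,m\}$, and put $e_S=\sum_{i\in S}e_i$. In order of increasing $|S|$, we choose $u_S\in K_S\cap\ZZ^S$ so that
\begin{itemize}
\item $u_S\equiv e_S\pmod p$ for all primes $p\le p_0$;
\item for each chain of mixed sets, the corresponding vectors are part of a basis of $\ZZ^m$.
\end{itemize}
Suppose that this has been done for the proper subsets of $S$. For a chain $\gamma$ of mixed proper subsets of $S$, possibly empty, put
\[
\Lambda_\gamma=\ZZ^S\big/\textstyle\sum_{S'\in\gamma}\ZZ u_{S'} .
\]
This is a lattice by induction. A mixed set has at least two elements, so $\gamma$ has at most $|S|-2$ members, and $\Lambda_\gamma$ has rank at least two. Modulo a prime $p\le p_0$, all the $u_{S'}$ with $S'\in\gamma$ are supported on one proper subset of $S$. So the image of $e_S$ in $\Lambda_\gamma/p\Lambda_\gamma$ is nonzero. Lemma~\ref{lem:sieve}, applied to the projections $\ZZ^S\to\Lambda_\gamma$, gives $u_S$.

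\emph{Step 4. Resolution of the negative part.}
Let $\Sigma=\Sigma(u)$ and $\varphi=\varphi_u$, with $u$ as in Step~3. The subfan on which $\varphi\le0$ can be made unimodular by star subdivisions which leave its unimodular cones intact \cite[Theorem 11.1.9]{CLS11}. The cones on which $\varphi$ vanishes are unimodular, so $\varphi<0$ at each subdividing point. Perform these subdivisions on $\Sigma$. They do not affect the cones on which $\varphi\ge0$.

After each subdivision, raise the value of $\varphi$ at the new point by a small rational number. We end with a rational strictly concave function $\varphi$ with slopes in $\Theta$. Each maximal cone is \emph{positive} ($\varphi\ge0$) or \emph{negative} ($\varphi\le0$), and the negative ones are unimodular. Both kinds occur.

Let $\ell_\sigma$ be the slope on a negative maximal cone $\sigma$, and put
\[
Q=\operatorname{conv}\bigl(\{0\}\cup\{\ell_\sigma\}_\sigma\bigr)+O .
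\]
By strict concavity, $\ell_\sigma\ge\varphi$ on $O$, with equality exactly on $\sigma$. Hence
\[
\min_{q\in Q}\langle q,x\rangle=\min(0,\varphi(x))\qquad(x\in O).
\]
The domains of linearity of this function are $\{\varphi\ge0\}$ and the negative maximal cones. So the vertices of $Q$ are $0$ and the $\ell_\sigma$, and the normal cone at $\ell_\sigma$ is $\sigma$. The primitive edge vectors at $\ell_\sigma$ form the basis dual to the generators of $\sigma$.
\end{proof}

\section{The Contraction Theorem}

We prove Theorem~\ref{thm:contraction}. Let $D_1,\dots,D_m$ be the irreducible components of $\pi^{-1}(V(\cI))$, with local equations $z_1,\dots,z_m$. Write
\[
\cI\cO_Y=\cO_Y(-D(a)),\qquad \pi^*B=D(b),
\]
so that $a_i>0$ and $b_i\ge0$. Put $H=\{i: b_i=0\}$ and $V=\{i: b_i>0\}$. By adding two empty divisors to the list, with $(a_i,b_i)=(1,0)$ and $(1,1)$, we may assume that $H$ and $V$ are nonempty. For $i\in H$ the part of $D_i$ over $U$ is dense in $D_i$. Thus
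\begin{equation}\label{eq:horizontal}
\pi(D_i)\subset\overline Z\qquad(i\in H),
\end{equation}
where $\overline Z$ is the closure of $Z$ in $X$.

\subsection{The ideal to be blown up}
Take $\cA$ from Lemma~\ref{lem:descent}. For a small rational $\varepsilon>0$, apply Proposition~\ref{prop:polyhedron} to
\[
\ell=\varepsilon a-b,\qquad \Theta=\{q: b+q\in\cA,\ q_i<0\text{ for }i\in V\}.
\]
Put $P=b+Q$. Then $b$ is a vertex of $P$. Every other vertex $v$ lies in $\cA$ and satisfies
\begin{equation}\label{eq:signs}
v_i>b_i\quad(i\in H),\qquad v_i<b_i\quad(i\in V).
\end{equation}

Let $\cE$ be the finite set of vectors $Nv$ and $Nv+\eta$, where $v\ne b$ is a vertex of $P$ and $\eta$ is a primitive edge vector at $v$. We choose $N$ so large and divisible that the vertices of $NP$ are integral, its bounded edges have lattice length at least two, and Lemma~\ref{lem:descent} provides $\cI_c$ for all $c\in\cE$. Note that $\cE\subset NP$. Define
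\[
\cJ=\cO_X(-NB)+\sum_{c\in\cE}\cI_c,\qquad X'=\Bl_\cJ X,\qquad Y'=\Bl_{\cJ\cO_Y}Y .
\]
The ideal $\cJ$ is trivial on $U$. Its pullback to $Y$ is locally generated by $z^{Nb}$ and the $z^c$ with $c\in\cE$. There is a proper morphism $f\colon Y'\to X'$ over $X$.

\subsection{The regular part}
For $c\in\cE$, let $X'(c)\subset X'$ be the open set on which $\cI_c$ generates the invertible ideal $\cJ\cO_{X'}$. Its preimage $Y'(c)$ is the open set on which $z^c$ generates $\cJ\cO_{Y'}$. Let $X^\circ$ and $Y^\circ=f^{-1}(X^\circ)$ be the unions of these sets.

\begin{lemma}\label{lem:regular}
The morphism $f\colon Y^\circ\to X^\circ$ is an isomorphism. The scheme $Y^\circ$ is regular, and the preimage of $B$ in it has SNC support.
\end{lemma}

\begin{proof}
Since $Y=\Bl_{\cI_c}X$, the scheme $Y'$ is the blow-up of $\cI_c\cJ$. Hence $f$ is the blow-up of $\cI_c\cO_{X'}$. This ideal is invertible on $X'(c)$, which proves the first assertion.

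Next, $Y'(Nv+\eta)\subset Y'(Nv)$. Indeed, $z^{-\eta}$ is regular on $Y'(Nv+\eta)$. If the edge in the direction $\eta$ is unbounded, then $\eta\in\NN^m$ and $z^\eta$ is regular. If the edge is bounded, its other endpoint in $NP$ is $Nv+k\eta$ with $k\ge2$, and $z^{(k-1)\eta}$ is regular. In both cases $z^\eta$ is a unit, so $z^{Nv}$ is a generator too.

Thus the sets $Y'(Nv)$ cover $Y^\circ$. Let $\eta_1,\dots,\eta_m$ be the primitive edge vectors at $v$. They form a basis of $\ZZ^m$ and generate the tangent cone of $P$ at $v$. The monoid they generate therefore contains $\NN^m$ and all $c-Nv$ with $c\in NP\cap\ZZ^m$. It follows that over a small affine open set $\Spec A\subset Y$ the chart $Y'(Nv)$ is $\Spec A[z^{\eta_1},\dots,z^{\eta_m}]$. By Lemma~\ref{lem:chart} it is regular, and the Cartier divisor $z^b=0$ is supported on an SNC divisor.
\end{proof}

\subsection{The contracted part}

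\begin{lemma}\label{lem:contracted}
We have $X'\setminus X^\circ=Z'$, and $Z'\to\overline Z$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $W=X'\setminus X^\circ$, and let $\beta$ be a local equation of $B$. In a local ring, an invertible sum of ideals equals one of the summands. So $\beta^N$ generates $\cJ\cO_{X'}$ at the points of $W$, and $W$ lies in the chart $\Spec\cO_X[\cJ/\beta^N]$. The algebra of this chart is generated over $\cO_X$ by the elements $g/\beta^N$ with $g\in\cI_c$, $c\in\cE$. The set $W$ is their common zero set. Hence $W\to X$ is a closed immersion.

Over $U$ we have $W\cap U=V(\cI)\cap U=Z$, so $Z'\subset W$. The map $Z'\to\overline Z$ is surjective, since it is proper and dominant. As $W\to X$ is injective, it remains to show that $W$ maps into $\overline Z$.

The complement of $U$ in $X'$ supports a Cartier divisor, so $U$ is dense in $X'$. The closed set $f(Y')$ contains $U\setminus Z$, and therefore $X'=f(Y')\cup Z'$. A point of $W\setminus Z'$ would thus be the image of some $y'\in Y'\setminus Y^\circ$. Let $y\in Y$ be the image of $y'$. If $y$ lay on no $D_i$ with $i\in H$, then by \eqref{eq:signs} the monomial $z^{Nv}$ would divide $z^{Nb}$ near $y$, for each vertex $v\ne b$. The $z^c$ with $c\in\cE$ would then generate $\cJ\cO_Y$ near $y$, and $y'$ would lie in $Y^\circ$. So $y\in D_i$ for some $i\in H$, and $\pi(y)\in\overline Z$ by \eqref{eq:horizontal}.
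\end{proof}

Lemmas~\ref{lem:regular} and~\ref{lem:contracted} prove parts (1) and (2) of Theorem~\ref{thm:contraction}.

\subsection{Vanishing along the contracted part}
We now work over $\CC$ and prove part (3). Let $\widetilde Y$ be the normalization of $Y'$, and let $g\colon\widetilde Y\to X'$ be the induced proper map. It is an isomorphism over $U\setminus Z$. All sheaves below are considered over $\Omega$. Let $\widetilde\cG$ be the extension by zero of the given local system to $g^{-1}(U)$, and let $\tilde\jmath\colon g^{-1}(U)\to\widetilde Y$ be the inclusion. Then $\cG=Rg_*\widetilde\cG$, so
\[
Rj_*\cG=Rg_*R\tilde\jmath_*\widetilde\cG .
\]
By proper base change it suffices to prove the following.

\begin{lemma}
The stalk of $R\tilde\jmath_*\widetilde\cG$ vanishes at every point $\tilde y\in g^{-1}(\Omega\cap Z')$.
\end{lemma}

\begin{proof}
Let $y\in Y$ be the image of $\tilde y$, and put $M=\{i: y\in D_i\}$. The $z_i$ with $i\in M$ are part of an analytic coordinate system at $y$. Over a neighborhood of $y$, the space $\widetilde Y$ is an open subset of the product of a toric variety with an affine space. The fan of this toric variety is the subdivision of $O_M$ into the domains of linearity of $x\mapsto\min_{v\in P}\langle v,x\rangle$. One of its cones is
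\[
R=\{x\in O_M:\langle v-b,x\rangle\ge0\text{ for all vertices }v\text{ of }P\}.
\]
By \eqref{eq:signs}, $R$ contains $O_{M\cap H}$.

Let $\tau$ be the cone of the orbit containing $\tilde y$, and let $x$ be a point in its relative interior. By Lemma~\ref{lem:contracted}, no $z^{Nv}$ with $v\ne b$ generates the pullback of $\cJ$ at $\tilde y$. This means that
\[
\langle v-b,x\rangle>0\qquad\text{for all vertices }v\ne b .
\]
So $\tau$ is a face of $R$, and by \eqref{eq:signs} we have $x_i>0$ for some $i\in M\cap H$. For small $\delta>0$, both $x-\delta e_i$ and $\delta e_i$ lie in $R$. Hence $e_i\in\tau$. The intersection $\tau\cap b^\perp$ is a face of $R\cap b^\perp=O_{M\cap H}$, so it equals $O_S$ for a set $S$ containing $i$.

The preimage of $U$ is the set $z^b\neq0$. In the affine toric variety of $\tau$ this set is the affine toric variety of $O_S$, which is the product of $\CC^S$ with a torus. The preimage of $U\setminus Z$ is the dense torus.

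Write the affine toric variety of $\tau$ as the product of a torus and a toric variety $T_0$ with a fixed point. An interior lattice point of $\tau$ gives an action of $\RR_{>0}$ contracting $T_0$ to that point. The fixed point therefore has a basis of neighborhoods which are homeomorphic to $T_0$ by homeomorphisms respecting the torus orbits. It follows that $\tilde y$ has a basis of neighborhoods which meet $g^{-1}(U)$ in spaces of the form
\[
\CC^S\times(\text{a torus})\times(\text{a ball}).
\]
On such a space, $\widetilde\cG$ is the extension by zero of a local system on the set where all coordinates of $\CC^S$ are nonzero.

Let $\RR_{>0}$ act by scaling the $i$th coordinate. The sheaf $\widetilde\cG$ is locally constant on the orbits of this action. The cohomology of such a conic sheaf equals that of its restriction to the zero section \cite[Proposition 3.7.5]{KS90}. Here the zero section is the set where the $i$th coordinate vanishes, and the restriction is zero.
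\end{proof}

This completes the proof of Theorem~\ref{thm:contraction}.

\section{Proofs of the main theorems}

\subsection{Proof of the Stratified Resolution Theorem~\ref{thm:strat}}\label{sec:induction}
Blow up $X\setminus U$, so that this set becomes the support of an effective Cartier divisor $B$. This property persists under $U$-admissible blow-ups, which gives (3). We use induction on the number of nonempty strata. If there are none, there is nothing to prove, so we may assume that $S_0\ne\emptyset$.

Let $X_1\subset X$ be the closure of $U_1$. By induction there is an ideal on $X_1$, trivial on $U_1$, whose blow-up $X_1^+$ satisfies the theorem for the stratification $U_1\supset U_2\supset\cdots$. The preimage of this ideal in $\cO_X$ is trivial on $U$. In its blow-up the closure of $U_1$ is the strict transform of $X_1$, which is $X_1^+$. Replacing $X$ by that blow-up, we may assume that $X_1$ itself satisfies the theorem.

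The complement of $T=U_1\cup B$ is the regular scheme $S_0$. By Theorem~\ref{thm:temkin} and \eqref{eq:logres}, the hypotheses of Theorem~\ref{thm:contraction} hold with $Z=U_1$. Let $X'\to X$ be the blow-up which it provides. By part (1), the map $X_1'\to X_1$ is an isomorphism, so the completed strata $\widehat S_i$ with $i\ge1$ have the required properties. Part (2) gives them for $\widehat S_0=X'\setminus X'_1$. \qed

\subsection{Proof of the Monodromy Theorem~\ref{thm:top}}
We use the model constructed in \S\ref{sec:induction}, and include (1) in the inductive hypothesis on $X_1$.

(1) Let $\cG$ be the extension by zero of the restriction of $\cF$ to $\Omega\cap S_0$. There is a distinguished triangle
\[
\cG\longrightarrow\cF\longrightarrow\cF|_{\Omega\cap U_1}\longrightarrow\cG[1].
\]
Theorem~\ref{thm:contraction}(3) applies to each cohomology sheaf of $\cG$. Since $\cG$ is bounded below, $Rj_*\cG$ vanishes on $\Omega\cap X'_1$. This proves the assertion for $i=1$. For $i>1$, apply the inductive hypothesis on $X_1'\simeq X_1$ to $\cF|_{\Omega\cap U_1}$.

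(2) Triangulate a neighborhood of $x$, with $x$ as a vertex, compatibly with the sets $X'_l$, with $X'\setminus U$, and with the components of $\widehat S_i\setminus S_i$. Let $\cN$ be the open star of $x$. It does not meet $X'_{i+1}$. The space $T_x=\cN\cap S_i$ has the local homotopy type of the complement of an SNC divisor with $k$ branches, which is that of a $k$-dimensional torus.

Let $\cL$ be any local system on $\cN\cap U$. By the conical structure, the stalk at $x$ of the isomorphism in (1) is
\[
H^*(\cN\cap U,\cL)\xrightarrow{\ \sim\ }H^*(T_x,\cL).
\]
In particular $\cN\cap U$ is connected. Taking $\cL=\Hom(\cL',\QQ/\ZZ)$, we see that the inclusion also induces isomorphisms on homology with arbitrary local coefficients $\cL'$. Let $\cL'$ be the group ring of $\pi_1(\cN\cap U)$. Then the preimage $\widetilde T_x$ of $T_x$ in the universal cover of $\cN\cap U$ has the same homology as that cover. So $\widetilde T_x$ is connected, which means that $\pi_1(T_x)\to\pi_1(\cN\cap U)$ is surjective. The kernel $\pi_1(\widetilde T_x)$ is abelian and $H_1(\widetilde T_x)=0$, so the kernel is trivial. By Whitehead's theorem the inclusion is a homotopy equivalence.

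For a sheaf $\cF$ which is locally constant on the strata, (1) gives
\[
(R^qj_*\cF)_x=H^q(T_x,\cF)=H^q(\ZZ^k,\cF_s).
\]

(3) The constant sheaf $\ZZ_A$ is locally constant on the strata, and the stalk of $j_*\ZZ_A$ at $x$ is nonzero exactly when $x$ lies in the closure of $A$. By (2), for $x\in\widehat S_i$ this happens exactly when $T_x\subset A$. \qed

\subsection{Proof of Corollaries~\ref{cor:compact} and~\ref{cor:models}}
For Corollary~\ref{cor:compact}, start with a compactification $X$ of $U$ \cite{Nag62}, projective if $U$ is quasi-projective. Apply Theorems~\ref{thm:strat} and~\ref{thm:top} with $U_i=\Sing^iU$. Since $\widehat S_i$ is regular, $\Sing X'_i\subset X'_{i+1}$. The opposite inclusion holds because $\Sing X_i'$ is closed and contains $U_{i+1}$.

For Corollary~\ref{cor:models}, apply Theorem~\ref{thm:strat} to the closure of the variety in a projective space over $R$, with $U$ the generic fiber. The ring $R$ is excellent, being a discrete valuation ring of characteristic zero. The result is reduced and has dense generic fiber, so it is flat. \qed

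\subsection{Proof of the Semistable Reduction Theorem~\ref{thm:semistable}}
Let $Z\subset X$ be the closure of the singular locus of $X|_{C\setminus\{0\}}$. Shrink $C$ so that all components of $Z$ dominate $C$ and $X\setminus Z$ is smooth over $C\setminus\{0\}$. A subscript $0$ will denote the fiber over $0$.

We apply the semistable reduction theorem \cite[Chapter II]{KKMS73} to $X\setminus Z$. It states that, after a finite base change with a single point over $0$, there is an ideal, trivial off the fiber over $0$, whose blow-up is smooth and has a reduced SNC fiber over $0$. It does not require properness. Make this base change. After shrinking again, the cover is \'etale away from $0$, the curve $C$ is affine, and the point $0$ has an equation $t$. The preimage of $Z$ is still the closure of the singular locus over $C\setminus\{0\}$. If $Z$ is empty we are done. Otherwise put $d=\dim Z_0$.

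Extend the ideal to an ideal on $X$ which is trivial off $X_0$, and multiply it by $t$. We obtain an ideal $\cI$ with zero set $X_0$ such that $Y=\Bl_\cI X$ is semistable over $X\setminus Z$. Choose an ample line bundle $L$ on $X$, generated by its sections, and generating sections $g_1,\dots,g_n$ of $\cI\otimes L$ which embed $Y$ in $\PP^{n-1}\times C$. Let $h_0,\dots,h_d$ be general sections of $L$. They have no common zero on $Z_0$. By Bertini's theorem, at each common zero in $Y_0$ they form part of a coordinate system together with the equations $z_1,\dots,z_k$ of the components of $Y_0$ through that point.

Let $X'$ be the closure of the image of
\[
(h_0:\dots:h_d:g_1:\dots:g_n)\colon X\setminus X_0\longrightarrow\PP^{d+n}\times C .
\]
It is flat and projective over $C$, and (1) holds. Let $\Pi\subset X'$ be the set $g_1=\dots=g_n=0$. It is contained in the linear space $\PP^d\times\{0\}$ with coordinates $h_0,\dots,h_d$.

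Near $Z_0$, the same formula defines a morphism from $Z$ to $Z'$. The $g_l$ vanish on $Z_0$, so this morphism maps $Z_0$ to $\PP^d$ by $(h_0:\dots:h_d)$. The latter map is finite because $L$ is ample, and it is surjective because $\dim Z_0=d$. Hence $\Pi\subset Z'$.

It remains to show that $X'\setminus\Pi$ is semistable along its fiber over $0$. The projection $(g_1:\dots:g_n)$ maps $X'\setminus\Pi$ to $Y$. Locally on $Y$, trivialize $L$ and let $g$ be one of the $g_l$ which generates $\cI\cO_Y$. Then
\[
X'\setminus\Pi=\Spec\cO_Y[h_0/g,\dots,h_d/g].
\]
Let $y\in Y_0$, so that $g(y)=0$. If some $h_i(y)\ne0$, there is no point of $X'\setminus\Pi$ over $y$. Otherwise $y$ does not lie over $Z$. Up to units, $t=z_1\cdots z_k$ and $g$ is a nonconstant monomial in $z_1,\dots,z_k$. Consider
\[
F=\{h_0=gu_0,\ \dots,\ h_d=gu_d\}\subset Y\times\AA^{d+1}.
\]
At every point over $y$, the functions $z_l$ and $h_i-gu_i$ have independent differentials. So $F$ is smooth there, and $t=0$ is a reduced SNC divisor on it. In particular $t$ is not a zero divisor on $F$, and $F$ coincides with $X'\setminus\Pi$ near these points. \qed

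\section{Examples: the pinch point and four branches}

\subsection{Monodromy and tangency}

\begin{example}
Let $X=\{x^2=ty^2\}\subset\CC^3$ and $U=\{t\ne0\}$, and let $U_1$ be the double curve $x=y=0$ of $U$. The surface $X$ already satisfies Theorem~\ref{thm:strat}. Scaling $x$ and $y$ retracts a punctured neighborhood of the origin onto the punctured $t$-axis. Let $\cF$ be the direct image of $\ZZ$ from the normalization of $U$. Its stalk on $U_1$ is $\ZZ^2$, the monodromy exchanges the two branches, and $(j_*\cF)_0=\ZZ$ is the group of invariants.

The same monodromy prevents every proper scheme model from being NC at the end of the double curve \cite{Kol08}. So one cannot require in Theorem~\ref{thm:strat} that $X'$ be analytically trivial along the completed strata.
\end{example}

\begin{example}
The conclusions of Theorem~\ref{thm:strat} do not imply those of Theorem~\ref{thm:top}. Take $X=\CC^2$, $U=\{t\ne0\}$ and $U_1=\{x^2=t\ne0\}$. Both completed strata are smooth with SNC boundary. However, a small loop in $U_1$ around the origin winds twice around $t=0$.
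\end{example}

\subsection{Embedded algorithms do not suffice}
Over an algebraically closed field of characteristic zero, let
\[
X=\{x(x-y)y(y-tx^2)=0\}\subset\AA^3,\qquad U=X\cap\{t\ne0\}.
\]
The singular locus of $U$ consists of the curve $\Gamma=\{x=y=0,\ t\neq0\}$ and of the curve $x=y=1/t$, which is closed in $X$. The surface $X$ is also singular along $y=t=0$.

\begin{proposition}\label{prop:embedded}
Let $X'\to X$ be a proper morphism from a reduced scheme or Deligne--Mumford stack. Assume that it is an isomorphism over $U$, that $U$ is dense in $X'$, and that $\Sing X'$ is the closure of $\Sing U$. Then $X'$ has a point of embedding dimension at least four.
\end{proposition}

\begin{proof}
Take a point over the origin in the closure of $\Gamma$, and suppose that its embedding dimension is at most three. On an \'etale chart its local ring is $A/(f)$, where $A$ is a regular local ring of dimension three. Lift $x,y,t$ to $A$, and put
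\[
F_1=x,\qquad F_2=x-y,\qquad F_3=y,\qquad F_4=y-tx^2 .
\]
Let $f_i\in A$ be a reduced equation of the closure of $U\cap\{F_i=0\}$. We may take $f=f_1f_2f_3f_4$, and $F_i=g_if_i$ with $g_i\in A$.

Let $\mathfrak p\subset A$ be the prime of a branch of the closure of $\Gamma$. The elements $x,y$ generate the maximal ideal of $A_{\mathfrak p}/(f)$, and $f\in\mathfrak p^2$. So they form a regular system of parameters of $A_{\mathfrak p}$. Then $F_i\notin\mathfrak p^2A_{\mathfrak p}$, while $f_i\in\mathfrak p$. Hence $g_i\notin\mathfrak p$. Fix one such $\mathfrak p$ and a discrete valuation $\nu$ of its residue field dominating $A/\mathfrak p$. Then $\gamma_i=\nu(g_i)\ge0$ and $\nu(t)>0$.

On the surfaces $V(f_1)$, $V(f_2)$, $V(f_3)$ we have respectively
\[
F_4=F_3,\qquad F_3=F_1,\qquad F_4=-tF_1^2 .
\]
Each relation has the form $F_k=\rho F_l^n$ on $V(f_i)$, with $\rho\in\{1,-t\}$. Consider the rational function
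\[
\theta=f_k/f_l^n=\rho\,g_l^n/g_k
\]
on $V(f_i)$. By the first expression, its zeros and poles lie in $\Sing X'$, so they lie on the closure of $\Gamma$. By the second, it is a unit at the generic point of every branch of that closure. So $\theta$ is a unit on the normalization of $V(f_i)$. The residues of $\theta$ and $\theta^{-1}$ at $\mathfrak p$ are therefore integral over $A/\mathfrak p$, and $\nu(\theta)=0$. The three relations give
\[
\gamma_4=\gamma_3,\qquad\gamma_3=\gamma_1,\qquad\gamma_4=2\gamma_1+\nu(t).
\]
Thus $\gamma_1=-\nu(t)<0$, a contradiction.
\end{proof}

Under any sequence of smooth or stack-theoretic weighted blow-ups of $\AA^3$, the strict transform of $X$ is a hypersurface in a smooth threefold. Hence no such sequence with centers over $t=0$ achieves Theorem~\ref{thm:strat} for the stratification $U\supset\Sing U$. The same example, viewed inside $\AA^2\times\GG_m$, shows that the model $X'$ may have to be singular even when the stratified variety is smooth.

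\end{document}
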